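\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{exm}[thm]{\bf Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{One criterion for Frobenius categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short criterion for a class of composable pairs in an additive category to form a Frobenius exact structure. It involves no composition axiom and no pullback. Three theorems of X.W.~Chen follow, each in a few lines: (1) certain factor categories of a Frobenius category are Frobenius; (2) every Frobenius category is an admissible subcategory of a category of Cohen-Macaulay modules; (3) certain relative exact structures are Frobenius.
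\end{abstract}

\maketitle

\section{Introduction}

Kussin, Lenzing and Meltzer (\cite{KLM}) discovered that the graded submodule category of Ringel and Schmidmeier (\cite{RS}) is a factor category of the category of vector bundles on a weighted projective line. Both categories are Frobenius. To explain this, Chen gave conditions on a subcategory $\F$ of projective objects in a Frobenius category $\A$ under which $\A/[\F]$ is again Frobenius; see \cite[Theorem 3.1]{Ch}. His proof shows by diagram chasing that conflations remain kernel-cokernel pairs, and then checks the axioms of an exact category. For the composition axiom, deflations have to be moved past isomorphisms which exist only in the factor category. The same paper proves, by separate arguments, an embedding theorem and a theorem on relative exact structures; see \cite[Theorems 4.2 and 5.1]{Ch}.

These results have been revisited. Demonet and Iyama showed that a factor category modulo projective-injective objects inherits the exact structure precisely when inflations remain mono and deflations remain epi (\cite[Theorem 3.6]{DI}; compare \cite[Lemma 2.7]{CDR}). One may also pass through extriangulated categories (\cite[Proposition 3.30 and Corollary 3.18]{NP}), and Weng has recently recovered Chen's theorem by checking the axioms of an $n$-exact category (\cite{We}). Each of these routes has two parts: conflations must be shown to survive in the factor category, and a system of axioms must be verified there. The embedding theorem was reproved and extended by Enomoto (\cite{En}), starting from a category which is already known to be exact.

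We shorten the first part and remove the second. For the first, Chen's hypotheses present the ideal $[\F]$, in each variable, as a cokernel of a map between exact functors. So it is right exact. Being a subfunctor of $\Hom$, it is then exact, and this replaces the diagram chases. For the second, we observe that the usual proof of the embedding theorem does not need an exact structure on the source. It therefore \emph{produces} one, by realizing the source as an extension-closed subcategory of a module category. In this way one argument does the work of all three proofs in \cite{Ch}. The two lemmas of Keller used there, on bicartesian squares and on the ``obscure axiom'' (\cite[Lemmas 2.1 and 2.2]{Ch}, \cite[Appendix A]{Ke}), are not needed.

The ingredients of that argument are not new. Full faithfulness of the restricted Yoneda functor is the classical projectivization argument (\cite{ARS}, \cite[Proposition 2.1]{En}). The pushout in our Step 2 is the one in \cite[Proposition 2.8]{En}, and is dual to a construction in \cite{Ch}. For vector bundles, the functor we use is the functor $\Phi$ of \cite[Theorem C]{KLM}. What we add is the observation that these arguments run without the axioms, together with the short proof that the ideal is exact.

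Section 2 fixes notation. In Section 3 we prove the criterion, Theorem \ref{thm:crit}, and read off the embedding theorem. Section 4 treats factor categories, and Section 5 treats relative exact structures. All three theorems are obtained in their original generality; in particular, we assume neither smallness nor idempotent completeness.

\section{Preliminaries on exact categories}

In this section we recall the definitions and three elementary facts. We refer to \cite{Bu, Ke} for background.

By a \emph{pair} in an additive category we mean a three-term complex
$$\eta\colon X\stackrel{i}\longrightarrow Y\stackrel{d}\longrightarrow Z.$$
Morphisms of pairs are morphisms of complexes, written as triples. An \emph{exact structure} is an isomorphism-closed class of kernel-cokernel pairs $(i,d)$, called \emph{conflations}, with $i$ an \emph{inflation} and $d$ a \emph{deflation}. The axioms require that the zero pair is a conflation, that inflations and deflations are each closed under composition, that pushouts of inflations exist and are inflations, and that pullbacks of deflations exist and are deflations. An object $P$ is \emph{projective}, respectively \emph{injective}, if $\Hom(P,\eta)$, respectively $\Hom(\eta,P)$, is short exact for every conflation $\eta$. An exact category is \emph{Frobenius} if these two classes of objects coincide and every object admits a deflation from, and an inflation to, such an object.

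We will use the following facts.
\begin{enumerate}
\item[(a)] An extension-closed full additive subcategory of an abelian category is an exact category, with the short exact sequences as conflations. Indeed, every object called for by the axioms is an extension of two objects of the subcategory.
\item[(b)] If $(f,g,\Id)\colon\sigma\to\varepsilon$ is a morphism of short exact sequences in an abelian category, then $\varepsilon$ is isomorphic to the pushout of $\sigma$ along $f$. This is the Five Lemma.
\item[(c)] In an exact category, a conflation $\eta\colon X\to Y\to Z$ and a morphism $f\colon X\to X'$ give a morphism $(f,g,\Id_Z)\colon\eta\to\eta'$ to a conflation. This is the pushout axiom, since a pushout does not change the cokernel.
\end{enumerate}

For an additive category $\Q$, let $\Mod\Q$ be the abelian category of additive contravariant functors from $\Q$ to abelian groups. It may be large. This is harmless, since only finitely generated modules will occur, and kernels and cokernels are formed objectwise. If $\Q$ is a full additive subcategory of $\B$, we have the \emph{restricted Yoneda functor}
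$$h\colon\B\longrightarrow\Mod\Q,\qquad B\mapsto h_B=\Hom_\B(-,B)|_\Q.$$
For $Q\in\Q$, the Yoneda Lemma says that $h_Q$ is projective and that $h$ induces a bijection $\Hom_\B(Q,B)\to\Hom(h_Q,h_B)$ for every $B\in\B$.

A module is \emph{Cohen-Macaulay} if it is a cocycle module of an acyclic complex of finitely generated projective modules which stays acyclic under $\Hom(-,h_Q)$ for all $Q\in\Q$. These modules form the category $\CM(\Q)$. A full additive subcategory of $\CM(\Q)$ is \emph{admissible} if it is closed under extensions, and each of its objects is both the first term and the last term of short exact sequences in the subcategory with projective middle terms. It is well known that $\CM(\Q)$ is itself Frobenius, with the finitely generated projective modules as its projective objects. So this is the notion of \cite[Section 2]{Ch}. None of our proofs uses this last fact.

\section{Frobenius category from composable pairs}

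In this section we prove the criterion. Its first application is the embedding of a Frobenius category into Cohen-Macaulay modules.

Let $\B$ be an additive category, $\Q$ a full additive subcategory, and $\Sc$ a class of pairs in $\B$. Write $\widetilde{\Sc}$ for the closure of $\Sc$ under isomorphisms. No exact structure on $\B$ is given.

\begin{thm}\label{thm:crit}
Suppose that the following conditions hold.
\begin{enumerate}
\item[(F1)] For each $\eta=(i,d)$ in $\Sc$, the morphism $d$ is a cokernel of $i$, and the sequences $\Hom_\B(Q,\eta)$ and $\Hom_\B(\eta,Q)$ are short exact for all $Q\in\Q$.
\item[(F2)] For each $B\in\B$, there are pairs $B''\to Q\to B$ and $B\to Q'\to B'$ in $\Sc$ with $Q,Q'\in\Q$.
\item[(F3)] For each $\eta\colon X\to Y\to Z$ in $\Sc$ and each $f\colon X\to X'$, there is a morphism $(f,g,\Id_Z)\colon\eta\to\eta'$ with $\eta'\in\Sc$.
\end{enumerate}
Then $(\B,\widetilde{\Sc})$ is a Frobenius category, whose projective objects are the direct summands of objects in $\Q$. Moreover, $h$ is an equivalence of exact categories from $\B$ onto an admissible subcategory of $\CM(\Q)$.
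\end{thm}

\begin{proof}
By (F1), the functor $h$ sends each pair in $\Sc$ to a short exact sequence.

\emph{Step 1: $h$ is fully faithful.} Given $B$, use (F2) to choose pairs $K\stackrel{i}\to Q_0\stackrel{d}\to B$ and $K'\to Q_1\stackrel{e}\to K$ in $\Sc$ with $Q_0,Q_1\in\Q$. Since $e$ and $h_e$ are epi, $d$ is a cokernel of $i\circ e$ and $h_d$ is a cokernel of $h_{i\circ e}$. So for each $C\in\B$ we have a commutative diagram with exact rows
\[\xymatrix@C=16pt@R=16pt{
0\ar[r]&\Hom_\B(B,C)\ar[r]\ar[d]&\Hom_\B(Q_0,C)\ar[r]\ar[d]&\Hom_\B(Q_1,C)\ar[d]\\
0\ar[r]&\Hom(h_B,h_C)\ar[r]&\Hom(h_{Q_0},h_C)\ar[r]&\Hom(h_{Q_1},h_C).}\]
The last two vertical maps are bijective by the Yoneda Lemma, hence so is the first.

\emph{Step 2: every exact sequence $\varepsilon\colon 0\to h_X\to M\to h_Z\to 0$ in $\Mod\Q$ is isomorphic to $h_\eta$ for some $\eta\in\Sc$.} Choose $\sigma\colon K\to Q\to Z$ in $\Sc$ with $Q\in\Q$. As $h_Q$ is projective, there is a morphism $(\varphi,\psi,\Id)\colon h_\sigma\to\varepsilon$. By Step 1 we have $\varphi=h_f$ for some $f\colon K\to X$. Then (F3) gives $(f,g,\Id)\colon\sigma\to\eta$ with $\eta\in\Sc$. By (b), both $\varepsilon$ and $h_\eta$ are isomorphic to the pushout of $h_\sigma$ along $h_f$.

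\emph{Step 3: conclusion.} By Step 2 the essential image of $h$ is extension-closed in $\Mod\Q$, so it is an exact category by (a). By Steps 1 and 2, its conflations correspond under $h$ precisely to the pairs in $\widetilde{\Sc}$. Thus $(\B,\widetilde{\Sc})$ is an exact category, and $h$ is an equivalence of exact categories onto its essential image.

The objects of $\Q$ are projective and injective by (F1). By (F2) there are enough of them, and every projective or injective object is a direct summand of one of them. Hence $\B$ is Frobenius.

Finally, given $B$, splice pairs from (F2) in both directions into a complex $Q^\bullet$ over $\Q$. By (F1), the complex $h_{Q^\bullet}$ is acyclic and has $h_B$ as a cocycle module, and $\Hom(h_{Q^\bullet},h_Q)\simeq\Hom_\B(Q^\bullet,Q)$ is acyclic for all $Q\in\Q$. So $h_B$ is Cohen-Macaulay. The images of the pairs in (F2) show that the essential image of $h$ is admissible.
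\end{proof}

Every Frobenius category satisfies the criterion, which gives \cite[Theorem 4.2]{Ch}.

\begin{cor}\label{cor:emb}
Let $(\A,\E)$ be a Frobenius category and $\PP$ its subcategory of projective objects. Then $h\colon\A\to\Mod\PP$ is an equivalence of exact categories onto an admissible subcategory of $\CM(\PP)$.
\end{cor}

\begin{proof}
For $(\B,\Q,\Sc)=(\A,\PP,\E)$, conditions (F1) and (F2) hold by definition, and (F3) is (c).
\end{proof}

\section{Factor category modulo projective objects}

In this section we prove the main theorem on factor categories. The point is that (F2) and (F3) assert only the existence of commutative diagrams, so they pass to any factor category. Only (F1) needs an argument.

Let $(\A,\E)$ be a Frobenius category with subcategory $\PP$ of projective objects, and let $\F\subseteq\PP$ be a full additive subcategory. Write $[\F]$ for the ideal of morphisms factoring through an object of $\F$, and $\pi\colon\A\to\A/[\F]$ for the canonical functor. Let $\E_\F$ be the closure of $\pi(\E)$ under isomorphisms.

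A morphism $u\colon A\to F$ with $F\in\F$ is a \emph{left $\F$-approximation} if every morphism from $A$ to an object of $\F$ factors through $u$. A \emph{pseudo-cokernel} of $u$ is a morphism $v$ with $v\circ u=0$ through which every morphism annihilating $u$ factors. \emph{Right approximations} and \emph{pseudo-kernels} are the dual notions.

The following is \cite[Theorem 3.1]{Ch}.

\begin{thm}\label{thm:factor}
Suppose that each object $A$ of $\A$ has
\begin{enumerate}
\item a left $\F$-approximation $A\to F_A$ with a pseudo-cokernel $F_A\to P_A$, where $P_A\in\PP$;
\item a right $\F$-approximation $F^A\to A$ with a pseudo-kernel $P^A\to F^A$, where $P^A\in\PP$.
\end{enumerate}
Then $(\A/[\F],\E_\F)$ is a Frobenius category.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:crit} to $\B=\A/[\F]$, $\Q=\pi(\PP)$ and $\Sc=\pi(\E)$. Since $\pi$ is full and is the identity on objects, (F2) and (F3) are inherited from $\A$.

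For (F1), let $\eta$ be a conflation and $A$ an object of $\A$. Condition (1) says that the sequence of functors
$$\Hom_\A(P_A,-)\longrightarrow\Hom_\A(F_A,-)\longrightarrow[\F](A,-)\longrightarrow 0$$
is exact. Since $P_A$ and $F_A$ are projective, $[\F](A,\eta)$ is the cokernel of a morphism between short exact sequences, and hence is right exact. Its first map is injective, because it is a subcomplex of $\Hom_\A(A,\eta)$. So $[\F](A,\eta)$ is short exact. The exact sequence of complexes
\begin{equation}\label{eq:ses}
0\longrightarrow[\F](A,\eta)\longrightarrow\Hom_\A(A,\eta)\longrightarrow\Hom_\B(A,\pi\eta)\longrightarrow0
\end{equation}
now shows that its last two terms have the same cohomology. Thus $\Hom_\B(A,\pi\eta)$ is left exact for all $A$, and short exact for $A\in\PP$. Dually, by (2) and the injectivity of the objects in $\PP$, the sequence $\Hom_\B(\pi\eta,A)$ is left exact for all $A$, and short exact for $A\in\PP$. This gives (F1).
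\end{proof}

\begin{rem}
Since (F1) does not mention kernels, condition (1) is needed only for projective $A$. One cannot restrict both (1) and (2) in this way. The restricted conditions hold trivially for $\F=\PP$, but a conflation $X\to P\to Z$ with $P$ projective becomes $X\to0\to Z$ in $\A/[\PP]$, and this is a kernel-cokernel pair only if $X$ is projective.
\end{rem}

\begin{rem}\label{rem:DI}
The proof uses (1) and (2) only to see that $[\F]$ is exact in each variable. This property is also necessary. Indeed, for any $\F\subseteq\PP$ and any conflation $\eta=(i,d)$, the complex $[\F](A,\eta)$ is exact at both ends, and by \eqref{eq:ses} its middle cohomology is the kernel of $\Hom_\B(A,\pi(i))$. The dual statement holds as well. So $[\F]$ is exact in each variable if and only if $\pi$ sends inflations to monomorphisms and deflations to epimorphisms. We thus recover \cite[Theorem 3.6]{DI} for Frobenius categories. That theorem holds for arbitrary exact categories, which our method does not cover.
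\end{rem}

Sometimes the exactness of the ideal is visible directly. The next example is \cite[Example 3.4]{Ch}.

\begin{exm}
Let $f$ be a regular element of a commutative noetherian ring $R$. Let $\A$ be the Frobenius category of matrix factorizations $X=(d_X^0\colon X^0\to X^1,\ d_X^1\colon X^1\to X^0)$ of $f$ (\cite{Ei}); its conflations are the componentwise split exact sequences. Let $\F$ consist of the factorizations $(\Id_P,f\,\Id_P)$. A morphism $A\to X$ lies in $[\F]$ if and only if it has the form $(s\circ d_A^0,\ d_X^0\circ s)$ for some $s\colon A^1\to X^0$, and $s$ is unique because $d_X^0$ is mono. Hence $[\F](A,X)\simeq\Hom_R(A^1,X^0)$, which is exact in each variable. By Remark \ref{rem:DI}, the category $\A/[\F]$ is Frobenius.
\end{exm}

\section{Frobenius category from relative conflations}

In this section we apply the criterion to a subclass of a given exact structure. Such subclasses are known to be exact structures when they are cut out by $\Hom$ functors (\cite{DRSS}, \cite[Lemma 5.2]{Ch}), but we will not need this.

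Let $(\A,\E)$ be an exact category with enough projective and enough injective objects, forming the subcategories $\PP$ and $\I$. For full subcategories $\mathcal{X}$ and $\mathcal{Y}$, write $\mathcal{X}\vee\mathcal{Y}$ for the closure of their union under finite direct sums and direct summands. A conflation $\eta$ is \emph{right $\mathcal{X}$-acyclic}, respectively \emph{left $\mathcal{X}$-acyclic}, if $\Hom_\A(T,\eta)$, respectively $\Hom_\A(\eta,T)$, is short exact for all $T\in\mathcal{X}$.

The following is \cite[Theorem 5.1]{Ch}.

\begin{thm}\label{thm:rel}
Let $\PP'\subseteq\PP$ and $\I'\subseteq\I$ be full additive subcategories such that
\begin{enumerate}
\item $\PP'\vee\I=\I'\vee\PP$;
\item every object has a left $\PP'$-approximation and a right $\I'$-approximation;
\item the right $\I'$-acyclic conflations and the left $\PP'$-acyclic conflations form the same class $\E'$.
\end{enumerate}
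Then $(\A,\E')$ is a Frobenius category.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:crit} to $\B=\A$, $\Q=\PP'\vee\I=\I'\vee\PP$ and $\Sc=\E'$, which is closed under isomorphisms. Condition (F1) follows from (3) and the two descriptions of $\Q$.

For (F2), take a deflation $d\colon P\to Z$ with $P\in\PP$ and a right $\I'$-approximation $s\colon I'\to Z$. The morphism $(d,s)\colon P\oplus I'\to Z$ is a deflation in $\E$, since it is the composite of $d\oplus\Id_{I'}$ and $(\Id_Z,s)$, which are pullbacks of the deflations $d$ and $I'\to0$. Its conflation has middle term in $\Q$, and is right $\I'$-acyclic by the choice of $s$. The other half of (F2) is dual.

For (F3), let $\eta=(i,d)$ lie in $\E'$, and take $(f,g,\Id)\colon\eta\to\eta'=(i',d')$ from (c). Since $d=d'\circ g$, every morphism which lifts along $d$ lifts along $d'$. So $\eta'$ is right $\I'$-acyclic.
\end{proof}

\end{document}
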